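\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cla}[teo]{Claim}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{Q}[teo]{Question}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ADS}{\mathsf{ADS}}
\newcommand{\SP}{\mathsf{SP}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\pcf}{pcf}

\title{No cardinal preserving embedding has a target with the cover property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldberg and Thei proved that no cardinal correct inner model embeds nontrivially into $V$. We show that $V$ can be replaced by any cardinal correct inner model with the $\delta$-cover property for some uncountable $\delta$, and that correctness is needed only on a tail of cardinals. For a nontrivial $j:M\to V$ we show that $M$ already miscomputes the successor of a cardinal $\nu\leq\kappa_\omega(j)$, and that this bound is optimal.
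\end{abstract}

\section{Introduction}

How closely can the models of a nontrivial elementary embedding $j:M\to N$ resemble the universe? By Kunen's theorem \cite{Ku} they cannot both be $V$, although under large cardinal hypotheses either one can (see \cite{VW} for $N=V$). Kunen's contradiction appears just above
\[
\kappa_\omega(j)=\sup_{n<\omega}j^n(\crit(j)).
\]
Caicedo \cite{Ca} proposed measuring resemblance by cardinals alone. An inner model is \emph{cardinal correct} if all of its cardinals are cardinals of $V$, and $j$ is \emph{cardinal preserving} if $M$ and $N$ are both cardinal correct.

\begin{Q}[Caicedo]\label{question}
Is there a nontrivial cardinal preserving embedding?
\end{Q}

The closest earlier result is the following.

\begin{teo}[Goldberg--Thei, \cite{GT}]\label{GT}
There is no nontrivial cardinal preserving embedding $j:M\to V$.
\end{teo}

For other targets, it was known that $N$ cannot be closed under $\omega$-sequences if $M=V$ \cite{Go} or if $\mathsf{PFA}$ holds \cite[\S2]{GT}. Hamkins, Kirmayer and Perlmutter \cite[Theorem 10]{HKP} ruled out embeddings between two models that are eventually correct about stationary sets. Eskew and Friedman \cite[Theorem 1]{EF} ruled out embeddings amenable to $N$ when $M$ and $N$ have the same regular cardinals. Our main theorem assumes neither stationary correctness nor amenability, and it does not require $M\subseteq N$.

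\begin{defin}
An inner model $N$ is \emph{eventually cardinal correct} if all of its sufficiently large cardinals are cardinals of $V$. It has \emph{bounded countable covering} if there is a cardinal $\alpha$ such that every countable set of ordinals is contained in a set in $N$ of size at most $\alpha$.
\end{defin}

\begin{teo}\label{main}
Suppose that $M$ and $N$ are eventually cardinal correct and that $N$ has bounded countable covering. Then there is no nontrivial elementary embedding $j:M\to N$.
\end{teo}

The covering hypothesis follows from the $\delta$-cover property for any uncountable $\delta$. It holds when $N$ is closed under $\omega$-sequences, and when $V$ is a set-generic extension of $N$. Targets without covering are not treated here, so we do not settle Question \ref{question} in full.

The proof of Theorem \ref{GT} uses cardinal correctness as far as the successor of a strong limit closure point of $j$. Our second theorem determines how much correctness is really needed.

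\begin{teo}\label{local}
If $j:M\to V$ is a nontrivial elementary embedding, then there is a cardinal $\nu$ of $M$ such that
\[
\crit(j)<\nu\leq\kappa_\omega(j),\qquad \cof(\nu)=\omega,\qquad (\nu^+)^M<\nu^+.
\]
\end{teo}

This bound is optimal. Relative to an $I_2$-embedding, it is consistent that $V_{\kappa_\omega(j)}\subseteq M$ (Proposition \ref{sharp}).

We work in G\"odel--Bernays set theory with choice for sets, and inner models satisfy $\ZFC$. Cardinalities, successors and cofinalities without a superscript are computed in $V$.

\section{Singular cardinal combinatorics}

The material in this section comes from Shelah's pcf theory \cite{Sh}.

\paragraph{Exact upper bounds.}
Let $I$ be a set of ordinals with no last element. For ordinal functions on $I$, write $f<^*g$ if $f(a)<g(a)$ for all sufficiently large $a\in I$. A subset of a product of ordinals is \emph{cofinal} if it is cofinal in the pointwise order $\leq$. A \emph{scale} is a sequence in the product that is increasing and cofinal under $<^*$.

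Let $\langle f_\gamma:\gamma<\beta\rangle$ be $<^*$-increasing, with $\beta$ a limit ordinal. An everywhere positive function $g$ is an \emph{exact upper bound} of the sequence if $f_\gamma<^*g$ for all $\gamma$, and every $u<^*g$ satisfies $u<^*f_\gamma$ for some $\gamma$. Extending functions by zero, one sees that such a $g$ has the following properties for every unbounded $B\subseteq I$.
\begin{itemize}
\item[(E1)] If $f_\gamma\rest B<^*h$ for cofinally many $\gamma$, then $g\rest B\leq^*h$.
\item[(E2)] $\prod_{a\in B}g(a)$ has no cofinal subset of size less than $\cof(\beta)$.
\end{itemize}

We use four standard facts. For the first see \cite[Lemma 24.10]{Je}, and for the others see \cite[\S\S2--4]{AM}.
\begin{itemize}
\item[(F1)] If $\cof(\beta)>2^{|I|}$, an exact upper bound exists.
\item[(F2)] The product of an increasing sequence of regular cardinals with singular supremum $\nu$ is $\nu^+$-directed under $<^*$. So if it has a cofinal subset of size $\nu^+$, it has a scale of length $\nu^+$.
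\item[(F3)] Every singular cardinal $\nu$ has an unbounded subset $A$ of order type $\cof(\nu)$, consisting of regular cardinals, such that $\prod A$ has a scale of length $\nu^+$. If $\cof(\nu)>\omega$, one can take $A=\{\sigma^+:\sigma\in C\}$ for a club $C\subseteq\nu$.
\item[(F4)] Let $A$ be a set of regular cardinals with $|A|<\min A$, and let $J_{<\tau}=\{B\subseteq A:\pcf(B)\subseteq\tau\}$. Then $\prod A$ has a cofinal subset of size $\max\pcf(A)$, the order $\prod A/J_{<\tau}$ is $\tau$-directed, and $J_{<\tau^+}$ is generated over $J_{<\tau}$ by a single set.
\end{itemize}

\paragraph{Almost disjoint sets.}
We use Shelah's principle $\ADS$ (see \cite{CFM}) in the following form.

\begin{defin}
Let $\nu$ be a singular cardinal of countable cofinality. Then $\ADS_\nu$ asserts that there are functions $f_\xi:\omega\to\nu$, for $\xi<\nu^+$, such that for every $\beta<\nu^+$ there is $t:\beta\to\omega$ with $f_\xi(n)\neq f_{\xi'}(n)$ whenever $\xi<\xi'<\beta$ and $n\geq t(\xi),t(\xi')$.
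\end{defin}

\begin{defin}
Let $\omega\leq\alpha<\lambda\leq\infty$. The \emph{small products} principle $\SP(\alpha,\lambda)$ asserts the following. If $\tau<\lambda$ is regular and $\langle o_i:i\in I\rangle$ are ordinals with $\max(\alpha,|I|)<\cof(o_i)\leq\tau$, then $\prod_{i\in I}o_i$ has a cofinal subset of size at most $\tau$.
\end{defin}

The next lemma combines two results of Shelah. We include a proof because we need it on an interval.

\begin{lem}\label{small}
If $\ADS_\nu$ fails at every cardinal $\nu\in(\alpha,\lambda)$ of countable cofinality, then $\SP(\alpha,\lambda)$ holds.
\end{lem}

\begin{proof}
Let $A=\{\cof(o_i):i\in I\}$. Since $|I|<\min A$, the product $\prod A$ embeds cofinally into $\prod_i o_i$. By (F4), it suffices to show that $\max\pcf(A)$ is at most the least regular cardinal $\geq\sup A$. Take a counterexample with $\nu=\sup A$ least.

If $\nu\in A$, then $A\setminus\{\nu\}$ is a smaller counterexample. So $\nu$ is singular, and by minimality $J_{<\nu^+}$ is the ideal of bounded subsets of $A$. Remove a set that generates $J_{<\nu^{++}}$ over $J_{<\nu^+}$, and pass to an unbounded subset of what remains. We may then assume that $\ot(A)=\cof(\nu)$ and that $\prod A$ is $\nu^{++}$-directed under $<^*$.

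Suppose $\cof(\nu)=\omega$, and index $A$ by $\omega$. For each limit $\beta<\nu^+$ fix a club $C_\beta\subseteq\beta$ of size less than $\nu$ with $0\in C_\beta$. By directedness there is a $<^*$-increasing sequence $\langle f_\xi:\xi<\nu^+\rangle$ in $\prod A$ such that $\sup_{\varepsilon\in C_\beta\cap\xi}f_\varepsilon<^*f_\xi$ for all $\xi$ and $\beta$. We find by induction functions $t_\beta:\beta\to\omega$ such that $f_\zeta(n)<f_{\zeta'}(n)$ whenever $\zeta<\zeta'<\beta$ and $n\geq t_\beta(\zeta),t_\beta(\zeta')$. Successor steps are immediate. If $\beta$ is a limit and $\xi\leq\zeta<\xi'$, where $\xi,\xi'$ are consecutive in $C_\beta$, take $t_\beta(\zeta)\geq t_{\xi'}(\zeta)$ so large that
\[
\sup_{\varepsilon\in C_\beta\cap\xi}f_\varepsilon(n)<f_\xi(n)\leq f_\zeta(n)<f_{\xi'}(n)
\quad\text{for all }n\geq t_\beta(\zeta).
\]
This works, so $\ADS_\nu$ holds, a contradiction.

Suppose $\cof(\nu)>\omega$. By (F3), fix a club $C\subseteq\nu$ of order type $\cof(\nu)$, consisting of limit points of $A$, and a scale $\langle c_\eta:\eta<\nu^+\rangle$ of positive functions in $\prod_{\sigma\in C}\sigma^+$. For $\sigma\in C$, minimality gives a cofinal set $\{u^\sigma_\xi:\xi<\sigma^+\}$ in $\prod(A\cap\sigma)$. Fix surjections $\pi^\sigma_\eta:\sigma\to c_\eta(\sigma)$. For $\eta<\nu^+$, $\rho<\nu$ and $x\in A$ above $\rho$, put
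\[
h_{\eta,\rho}(x)=\sup\{u^\sigma_{\pi^\sigma_\eta(\zeta)}(x):x<\sigma\in C,\ \zeta<\rho\}<x.
\]
Given $f\in\prod A$, choose $\xi_\sigma$ with $f\rest\sigma\leq u^\sigma_{\xi_\sigma}$. Then choose $\eta$ such that $\xi_\sigma<c_\eta(\sigma)$ for large $\sigma$. By Fodor's lemma there is $\rho<\nu$ such that $\xi_\sigma\in\pi^\sigma_\eta[\rho]$ for unboundedly many $\sigma$. Hence $f\leq^*h_{\eta,\rho}$. There are only $\nu^+$ functions $h_{\eta,\rho}$, so this contradicts $\nu^{++}$-directedness.
\end{proof}

\section{Discontinuities}

From now on $j:M\to N$ is a nontrivial elementary embedding between inner models. Our first lemma replaces the use of the Bagaria--Magidor argument \cite{BM} in \cite{GT}. Its proof is the usual one that $\ADS$ fails above a strongly compact cardinal.

\begin{lem}\label{noADS}
Suppose that $\nu$ is a singular cardinal of countable cofinality in $M$, that $\delta=(\nu^+)^M$ is a cardinal, and that $j(\delta)$ is a regular cardinal greater than $\delta$. Then $\ADS_\nu$ fails in $M$.
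\end{lem}

\begin{proof}
Suppose $\vec f$ witnesses $\ADS_\nu$ in $M$. Since $\beta=\sup j[\delta]<j(\delta)$, there is $t:\beta\to\omega$ as in the definition for $j(\vec f)$. We have $j(\vec f)_{j(\xi)}(n)=j(f_\xi(n))$. So $\xi\mapsto\bigl(t(j(\xi)),f_\xi(t(j(\xi)))\bigr)$ injects $\delta$ into $\omega\times\nu$, which is impossible.
\end{proof}

\paragraph{Hulls.}
For an infinite cardinal $\theta$ of $M$, let
\[
Y_\theta=\{j(f)(a):f\in M\text{ is a function on }\theta,\ a<j(\theta)\}.
\]
Then $j[M]\cup j(\theta)\subseteq Y_\theta$, and $Y_\theta\prec N$ by the Tarski--Vaught test and choice in $M$. If $\delta>\theta$ is regular in $M$, then every function from $\theta$ to $\delta$ in $M$ is bounded, so
\begin{equation}\label{sup}
\sup(Y_\theta\cap j(\delta))=\sup j[\delta].
\end{equation}

\begin{lem}\label{size}
Suppose that $M\vDash\SP(\alpha,\lambda)$, that $\theta\geq\alpha$, and that $\delta$ is regular in $M$ with $j(\theta)\leq\delta<\lambda$. Then $|Y_\theta\cap j(\delta)|\leq|\delta|$.
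\end{lem}

\begin{proof}
Write $Y=Y_\theta$. If the conclusion fails, there is $y\leq j(\delta)$ in $Y$ with $\ot(Y\cap y)=\delta^+$. Let $z=\cof^N(y)$. Some increasing cofinal map from $z$ to $y$ lies in $Y$, so $\ot(Y\cap z)$ has cofinality $\delta^+$. In particular $z>j(\theta)$. Thus $z=j(f)(a)$, where $a<j(\theta)$ and the values of $f$ are $M$-regular cardinals in $(\theta,\delta]$.

Given $j(h)(b)\in Y\cap z$, with $h$ ordinal valued, define in $M$
\[
h^*(i)=\sup\{h(i'):i'<\theta,\ h(i')<f(i)\}<f(i).
\]
Then $j(h)(b)\leq j(h^*)(a)<z$. In $M$, the product $\prod_{i<\theta}f(i)$ has a cofinal subset $\mathcal G$ of size at most $\delta$. It follows that $\{j(u)(a):u\in\mathcal G\}$ is cofinal in $Y\cap z$, a contradiction.
\end{proof}

\paragraph{Closure points.}
Let $\alpha$ be a cardinal of $M$ moved by $j$. Put $\alpha_n=j^n(\alpha)$ and $\lambda=\sup_n\alpha_n$. Then $j[\lambda]\subseteq\lambda$, and $j$ moves every ordinal in $[\alpha,\lambda)$.

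\begin{defin}\label{at}
The embedding $j$ is \emph{cardinal preserving at} $\alpha$ if
\begin{itemize}
\item[(a)] every cardinal of $N$ in $[\alpha,\lambda^+)$ is a cardinal, and
\item[(b)] $(\nu^+)^M=\nu^+$ for every cardinal $\nu\in(\alpha,\lambda]$ of $M$ with $\cof(\nu)=\omega$.
\end{itemize}
\end{defin}

Assume this for the rest of the section. Then $\lambda$ and the $\alpha_n$ for $n\geq1$ are cardinals. Lemma \ref{noADS} applies to every cardinal $\nu\in(\alpha,\lambda)$ of $M$ with $\cof^M(\nu)=\omega$. By Lemma \ref{small} and elementarity,
\begin{itemize}
\item[$(\dagger)$] $M\vDash\SP(\alpha,\lambda)$ and $N\vDash\SP(j(\alpha),j(\lambda))$. Moreover, in $N$, $\ADS_\nu$ fails at every cardinal $\nu\in(j(\alpha),j(\lambda))$ of countable cofinality.
\end{itemize}

\begin{lem}\label{thin}
If $\alpha\leq\theta<\lambda$, then $|Y_\theta\cap\tau|<\tau$ for all sufficiently large cardinals $\tau<\lambda$.
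\end{lem}

\begin{proof}
Let $\alpha_n<\tau\leq\alpha_{n+1}$, where $\alpha_{n-1}\geq j(\theta)$. If $\tau>\alpha_n^+$, put $\delta=\alpha_n^+$. If $\tau=\alpha_n^+$, put $\delta=(\alpha_{n-1}^+)^M$. In both cases $\delta$ is regular in $M$ and $\delta<\tau\leq j(\delta)$, so Lemma \ref{size} applies.
\end{proof}

The next proof combines the factoring of $j$ at a closure point from \cite{GT} with Zapletal's proof of Kunen's theorem \cite{Za}.

\begin{lem}\label{regular}
Suppose that every countable subset of $\lambda$ is contained in a set in $N$ of size less than $\lambda$. Suppose also that either $j(\lambda)>\lambda$ or every $N$-regular cardinal in $(\alpha,\lambda)$ is regular. Then $\lambda$ is regular in $M$ and $j(\lambda)>\lambda$.
\end{lem}

\begin{proof}
By covering, $\lambda$ is singular in $N$. So the second conclusion follows from the first.

Suppose that $\theta_0=\cof^M(\lambda)<\lambda$, and let $c:\theta_0\to\lambda$ be an increasing cofinal map in $M$. Fix a cardinal $\theta<\lambda$ above $\alpha$ and $\theta_0$, and let $Y=Y_\theta$. The ordinal $a=\sup j[\theta_0]$ is less than $j(\theta)$, and $\lambda=\sup j(c)[a]$. Hence $\lambda\in Y$ and $\cof^N(\lambda)<j(\theta)$.

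If $R\in M$ wellorders $\lambda$, then $j(R)\cap(\lambda\times\lambda)$ belongs to $Y$ and has order type at least that of $R$. Since $(\lambda^+)^M=\lambda^+$, the set $Y\cap\lambda^+$ is unbounded in $\lambda^+$.

There is an unbounded set $A\subseteq\lambda$ in $N$, of order type $\cof^N(\lambda)$ and consisting of cardinals regular in $V$, whose product has in $N$ a scale $\langle F_\xi:\xi<\lambda^+\rangle$. Indeed, if $j(\lambda)>\lambda$, we take sufficiently large successor cardinals and apply $(\dagger)$ and (F2). Otherwise we apply (F3) in $N$, taking $A$ above $j(\alpha)$. In either case elementarity lets us choose $A$ and the scale in $Y$. Then $A\subseteq Y$, because $\ot(A)<j(\theta)$.

By Lemma \ref{thin}, there is an increasing sequence $\langle\tau_n\rangle_{n<\omega}$ cofinal in $A$ with $x_n=\sup(Y\cap\tau_n)<\tau_n$. Cover $\{x_n:n<\omega\}$ by a set $s\in N$ of size less than $\lambda$. The function $h(\tau)=\sup(s\cap\tau)$ on $A$ belongs to $N$, and $h(\tau)<\tau$ for large $\tau$. So $h<^*F_\xi$ for some $\xi\in Y$. For large $n$, the ordinal $F_\xi(\tau_n)$ lies in $Y\cap\tau_n$ and exceeds $x_n$, a contradiction.
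\end{proof}

\begin{lem}\label{nosubset}
Suppose that $\lambda$ is regular in $M$, that $j(\lambda)>\lambda$, and that $\alpha\leq\theta<\lambda$. Then no subset of $Y_\theta\cap j(\lambda^+)$ of size $\lambda^+$ belongs to $N$.
\end{lem}

\begin{proof}
Write $Y=Y_\theta$. By \eqref{sup}, $Y\cap j(\lambda)\subseteq\lambda$. Suppose that $Z\in N$ is such a subset. We may assume $\ot(Z)=\lambda^+$.

We first show that $\cof^N(\lambda)=\omega$. Take $w\in Z$ with $\ot(Z\cap w)=\lambda$, and an injection $e:w\to j(\lambda)$ in $Y$. Then $e[Z\cap w]$ is a subset of $Y\cap\lambda$ of size $\lambda$, and it belongs to $N$. Let $\pi$ be its increasing enumeration. Fix a cardinal $\tau_0\in(\alpha,\lambda)$ beyond which Lemma \ref{thin} applies, and let $\tau_{n+1}=(\pi(\tau_n)^+)^N$. Then $\tau=\sup_n\tau_n$ is a cardinal closed under $\pi$. So $|Y\cap\tau|=\tau$, which forces $\tau=\lambda$. Thus $s(n)=\pi(\tau_n)$ defines a sequence $s\in N$ that is increasing and cofinal in $\lambda$ and takes its values in $Y$.

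In $M$, choose a $<^*$-increasing sequence $\langle f_\xi:\xi<\lambda^+\rangle$ of functions from $\lambda$ to $\lambda$. For every $\beta<\lambda^+$ there is $t:\beta\to\lambda$ in $M$ such that $f_\xi(a)\neq f_{\xi'}(a)$ whenever $\xi<\xi'<\beta$ and $a\geq t(\xi),t(\xi')$. To find it, enumerate $\beta$ in order type at most $\lambda$ and use the regularity of $\lambda$.

Let $\vec F=j(\vec f)$. For $y\in Z$, a corresponding function $t_y:y\to j(\lambda)$ for $\vec F$ can be found in $Y$. If $x\in Z\cap y$, then $t_y(x)$ and all the $F_x(s(n))$ lie in $Y\cap j(\lambda)\subseteq\lambda$. Therefore $\langle F_x\circ s:x\in Z\rangle$ witnesses $\ADS_\lambda$ in $N$: on $Z\cap y$, use the function sending $x$ to the least $n$ with $s(n)\geq t_y(x)$. Since $j(\alpha)<\lambda<j(\lambda)$, this contradicts $(\dagger)$.
\end{proof}

\section{The main results}

\paragraph{Embeddings into $V$.}
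When $N=V$, the set forbidden by Lemma \ref{nosubset} is available at once.

\begin{proof}[Proof of Theorem \ref{local}]
If there is no such $\nu$, then $j$ is cardinal preserving at $\alpha=\crit(j)$, and $\lambda=\kappa_\omega(j)$. By Lemma \ref{regular}, $\lambda$ is regular in $M$ and is moved by $j$. The set $j[\lambda^+]$ then contradicts Lemma \ref{nosubset}.
\end{proof}

To show that the bound is optimal we use the exacting cardinals of Aguilera, Bagaria and L\"ucke \cite{ABL}. If $\lambda$ is \emph{exacting}, then for every $\zeta>\lambda$ there are $X\prec V_\zeta$ with $V_\lambda\cup\{\lambda\}\subseteq X$ and an elementary $k:X\to V_\zeta$ with $k(\lambda)=\lambda$ and $k\rest\lambda\neq\mathrm{id}$. By Kunen's theorem, $\lambda$ is the supremum of the critical sequence of $k\rest V_\lambda$. In particular it is a limit of measurable cardinals.

An $I_2$-embedding yields a transitive model of $\ZFC$ with a proper class of exacting cardinals \cite{LP}. The hypothesis of the next proposition holds in such a model. The proof is the standard end-extension construction, as in \cite[\S3]{EF}.

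\begin{prop}\label{sharp}
Suppose that $\lambda$ is exacting and that $\Omega$ is the least measurable cardinal above $\lambda$. Then there are a transitive $M$ of height $\Omega$ with $V_\lambda\subseteq M$ and a nontrivial elementary $j:M\to V_\Omega$ with $\kappa_\omega(j)=\lambda$.
\end{prop}

\begin{proof}
Take $k:X\to V_\zeta$ as above, with $\zeta=\Omega^+$. By shrinking $X$ we may assume $|X|<\Omega$. Its range $X_0\prec V_\zeta$ contains $\lambda$, and hence $\Omega$ and a normal measure $U$ on $\Omega$. Given $X_\xi$, choose $\gamma_\xi\in\bigcap(U\cap X_\xi)$ and put
\[
X_{\xi+1}=\{f(\gamma_\xi):f\in X_\xi\text{ is a function on }\Omega\}\prec V_\zeta.
\]
Take unions at limit stages. Each step adds the new ordinal $\gamma_\xi$. It adds no element of $V_\lambda$, since every function from $\Omega$ to $V_\lambda$ is constant on a set in $U$. Thus $X_\Omega\cap\Omega$ has order type $\Omega$, and $X_\Omega\cap V_\lambda=k[V_\lambda]$. Let $j:M\to V_\Omega$ invert the transitive collapse of $X_\Omega\cap V_\Omega$. Then $V_\lambda\subseteq M$ and $j\rest V_\lambda=k\rest V_\lambda$.
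\end{proof}

In the universe $V_\Omega$, with all of its subsets as classes, the only witness to Theorem \ref{local} for this embedding is $\nu=\kappa_\omega(j)$.

\paragraph{Fixed points.}
For the rest of the paper, assume that $j:M\to N$ is a counterexample to Theorem \ref{main}. Fix a cardinal $\alpha>\kappa_\omega(j)$ that witnesses bounded countable covering for $N$, and such that all cardinals of $M$ or $N$ above $\alpha$ are cardinals. The following lemma extends Caicedo's theorem \cite{Ca} that a cardinal preserving embedding into $V$ has no fixed points above its critical point.

\begin{lem}\label{moved}
Every ordinal $x\geq\alpha$ is moved by $j$.
\end{lem}

\begin{proof}
If $x$ is fixed, so is $\sigma=|x|=|x|^M=|x|^N$. Then $\sigma^{+\crit(j)}$ is moved, $j$ is cardinal preserving at it, and its iterates have supremum $\sigma^{+\kappa_\omega(j)}$. Since $\kappa_\omega(j)<\sigma$, every limit cardinal in $(\sigma,\sigma^{+\kappa_\omega(j)}]$ is singular in both $M$ and $N$. Thus the $N$-regular cardinals in this interval are regular. Lemma \ref{regular} now says that $\sigma^{+\kappa_\omega(j)}$ is regular in $M$, a contradiction.
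\end{proof}

By Lemmas \ref{noADS} and \ref{small}, it follows that
\[
M\vDash\SP(\alpha,\infty)\qquad\text{and}\qquad N\vDash\SP(j(\alpha),\infty).
\]
Let $\lambda=\sup_n j^n(\alpha)$. Then $j$ is cardinal preserving at $\alpha$ and $j(\lambda)>\lambda$, so $\lambda$ is regular in $M$ by Lemma \ref{regular}. It remains to find in $N$ a set forbidden by Lemma \ref{nosubset}. We will recover such a set from the cofinalities of the values of an exact upper bound.

\paragraph{Exact upper bounds in the target.}
Put $\Lambda=\lambda^{++}$, $\eta=j(\Lambda)$ and $\mu=2^\eta$, so that $\mu^\eta=\mu$. Let
\[
\delta_l=\mu^{+l+1}\quad(l\leq\Lambda),\qquad \rho_a=j(\mu)^{+a+1}\quad(a\leq\eta).
\]
The first sequence belongs to $M$, and $j$ sends it to the second. For limit $l\leq\Lambda$, the cardinal $\mu^{+l}$ is singular in $M$, $N$ and $V$.

\begin{lem}\label{stationary}
For some $\theta_0<\lambda$, the set $S=\{i<\Lambda:\cof(i)=\omega,\ \cof^M(i)=\theta_0\}$ is stationary.
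\end{lem}

\begin{proof}
Let $E\subseteq\Lambda$ be a club, and let $i'$ be a limit point of $E$ of cofinality $\omega_1$. Then $\cof^M(i')$ is a cardinal of $M$ that is at most $\lambda^+$ and has cofinality $\omega_1$. It is therefore less than $\lambda$. Take a club $c\subseteq i'$ in $M$ of order type less than $\lambda$, and a common limit point $i$ of $c$ and $E$ of cofinality $\omega$. Then $\cof^M(i)<\lambda$. So stationarily many $i$ satisfy $\cof(i)=\omega$ and $\cof^M(i)<\lambda$, and $\cof^M$ is constant on a stationary set of them.
\end{proof}

Fix such $\theta_0$ and $S$. Fix also a cardinal $\theta<\lambda$ above $\alpha$ and $\theta_0$, and let $Y=Y_\theta$.

For $i\in S$ put $a_i=\sup j[i]$, an ordinal of countable cofinality. If $c:\theta_0\to i$ is increasing and cofinal in $M$, then $a_i=\sup j(c)[\sup j[\theta_0]]$. So $a_i\in Y$. By $\SP$ and (F2) in $N$, we can choose in $Y$ a sequence $\langle F^i_\gamma:\gamma<\rho_{a_i}\rangle$ that is, in $N$, a scale in $\prod_{a<a_i}\rho_a$. Let $\beta_i=\sup(Y\cap\rho_{a_i})$.

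\begin{lem}\label{eub}
For each $i\in S$ there is $g_i\in N$ that is an exact upper bound of $\langle F^i_\gamma:\gamma<\beta_i\rangle$ in $V$. For all sufficiently large $a<a_i$,
\begin{enumerate}
\item $\mu<\cof^N(g_i(a))=\cof(g_i(a))$, and
\item $\cof(g_i(a))\leq\delta_l$ whenever $l<i$ and $a\leq j(l)$.
\end{enumerate}
\end{lem}

\begin{proof}
We drop the index $i$ from $F$, $\beta$ and $g$.

First we check that $\cof(\beta)=\delta_i$. By $\SP$ and (F2), there is in $M$ a scale $\langle f_\xi:\xi<\delta_i\rangle$ in $\prod_{l<i}\delta_l$. The functions $j(f_\xi)\rest a_i$ are $<^*$-increasing. They belong to $Y$, so each is $<^*F_\gamma$ for some $\gamma\in Y$. Conversely, if $\gamma\in Y\cap\beta$, write $F_\gamma=j(h)(b)$ with $b<j(\theta)$. Let $f(l)$ be the supremum of those values $h(x)(l)$, for $x<\theta$, that are defined and are ordinals below $\delta_l$. Then $f\in M\cap\prod_{l<i}\delta_l$ and $F_\gamma\leq j(f)\rest a_i$. So the two sequences are cofinally interleaved, and $\cof(\beta)=\delta_i$.

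Let $\tau=\cof^N(\beta)\geq\delta_i>\mu$. By (F1), the sequence has an exact upper bound $g$ in the sense of $N$ and an exact upper bound $e$ in the sense of $V$. We have $\cof^N(g(a))>\mu$ for large $a$. Otherwise the product of the remaining values of $g$ would have in $N$ a cofinal subset of size at most $\mu^\eta=\mu$, contrary to (E2).

By (E1), $e\leq^*g$. Suppose that $e(b_n)<g(b_n)$ along a sequence $\langle b_n\rangle_{n<\omega}$ cofinal in $a_i$. Cover $\{e(b_n):n<\omega\}$ by a set $s\in N$ of size at most $\alpha$, and put $u(a)=\sup(s\cap g(a))$. Then $u\in N$ and $u<^*g$, so $u<^*F_\gamma<^*e$ for some $\gamma<\beta$. But $u(b_n)\geq e(b_n)$ for all $n$. This contradiction shows that $e$ and $g$ eventually agree, so $g$ is exact in $V$.

Let $T_a=\{F_\gamma(a):\gamma\in Y\cap\beta\}$. By (E1), $T_a\cap g(a)$ is unbounded in $g(a)$ for large $a$. If $a\leq j(l)$, then $T_a\subseteq Y_\Lambda\cap j(\delta_l)$, which has size at most $\delta_l$ by Lemma \ref{size}. This proves (2).

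It remains to compare the two cofinalities in (1). For large $a$ we have $\cof^N(g(a))\leq\tau$. This follows from (E1), applied to the pointwise supremum of a cofinal subsequence in $N$ of length $\tau$. Equality is excluded by (2), because $\cof(\tau)=\delta_i$. If $\tau$ were a limit cardinal of $N$, then, as $\tau>\eta$ is regular in $N$, these cofinalities would be bounded by an $N$-regular $\tau'<\tau$. Then $\SP$ in $N$ would contradict (E2). Hence $\tau$ is a successor cardinal of $N$. It is therefore regular, and $\tau=\delta_i$. So for large $a$, $\cof^N(g(a))$ is an $N$-regular cardinal in $(\mu,\delta_i)$. Every such cardinal is a successor cardinal of $V$, and (1) follows.
\end{proof}

\paragraph{Forcing the cofinalities to grow.}
No covering is assumed for $M$. Cardinal correctness alone, however, gives a form of it on a club.

\begin{lem}\label{club}
There is a club $D\subseteq\Lambda$ such that for every $u\in\prod_{l<\Lambda}\delta_l$ there is $f\in M\cap\prod_{l<\Lambda}\delta_l$ with $u\rest D<^*f\rest D$.
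\end{lem}

\begin{proof}
By (F2), $M$ contains a $<^*$-increasing sequence of length $\delta_\Lambda$ in this product. By (F1) it has an exact upper bound $e$ in $V$, and $e(l)\leq\delta_l$ for large $l$. It suffices to show that $e(l)=\delta_l$ on a club.

Otherwise $\cof(e(l))<\mu^{+l}$ for stationarily many limit ordinals $l$. By Fodor's lemma there is a stationary set $B$ on which $\cof(e(l))$ is either always at most $\mu$ or constantly equal to some $\delta_{l'}$ with $l'<\Lambda$. Accordingly, $\prod_{l\in B}e(l)$ has a cofinal subset of size at most $\mu^\Lambda=\mu$, or of size $\delta_{l'}$. Both contradict (E2).
\end{proof}

\begin{lem}\label{grow}
There is $i\in S$ such that $|D\cap[l,i)|=\lambda^+$ for every $l<i$, and $\cof(g_i(j(l)))=\delta_l$ for all sufficiently large $l\in D\cap i$.
\end{lem}

\begin{proof}
For $l<\Lambda$, choose $u(l)<\delta_l$ such that $j(u(l))\geq g_i(j(l))$ whenever $l<i\in S$ and $g_i(j(l))<\sup j[\delta_l]$. This is possible because $\delta_l>\Lambda$ is regular. By Lemma \ref{club}, there are $f\in M\cap\prod_{l<\Lambda}\delta_l$ and $l_0<\Lambda$ such that $u(l)<f(l)$ for $l\in D\setminus l_0$. The first requirement of the lemma holds for club many $i$, so we may fix $i\in S$ above $l_0$ that satisfies it.

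Since $j(f)\rest a_i\in Y$, we have $j(f)\rest a_i<^*g_i$. Thus $g_i(j(l))>j(f(l))>j(u(l))$ for large $l\in D\cap i$. By the choice of $u$, this implies $g_i(j(l))\geq\sup j[\delta_l]$.

On the other hand, if $\gamma\in Y\cap\beta_i$, then $F^i_\gamma(j(l))\in Y\cap j(\delta_l)$. By \eqref{sup} and (E1), $g_i(j(l))\leq\sup j[\delta_l]$ for large $l<i$. So for large $l\in D\cap i$ we have $g_i(j(l))=\sup j[\delta_l]$, which has cofinality $\delta_l$.
\end{proof}

\paragraph{Recovering part of the hull.}
We now show that the coordinates at which the cofinalities jump are eventually in $Y$. Each will be the first coordinate, beyond a given one, at which two scale functions in $Y$ change order. Such crossing points are familiar from Shelah's colorings built from scales \cite{Sh}.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $i$ as in Lemma \ref{grow}, and drop it from $F$, $\beta$ and $g$. Choose $b<a_i$ such that the conclusions of Lemmas \ref{eub} and \ref{grow} hold at all coordinates from $b$ on. The function
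\[
h(a)=\cof^N(g(a))=\cof(g(a))\qquad(b\leq a<a_i)
\]
belongs to $N$. So does the set
\[
R=\{a\in[b,a_i):h(a')<h(a)\text{ for all }a'\in[b,a)\}.
\]
Suppose that $l<l'$ are in $D\cap i$ and $j(l)\geq b$. Then $h\leq\delta_l$ on $[b,j(l)]$, while $h(j(l'))=\delta_{l'}$. So $R$ meets $(j(l),j(l')]$. Hence $R$ has $\lambda^+$ elements above every $a<a_i$.

Let $Z\in N$ be the set of those $z\in R$ that have an immediate predecessor $z^-$ in $R$. It also has $\lambda^+$ elements above every $a<a_i$. For $z\in Z$,
\begin{equation}\label{jump}
h(a)\leq h(z^-)<h(z)\qquad\text{for all }a\in[b,z).
\end{equation}

\begin{cla}
$Z\setminus Y$ is bounded in $a_i$.
\end{cla}

\begin{proof}[Proof of claim]
Suppose not. Since $\cof(a_i)=\omega$ and $j[i]\subseteq Y$, there is a sequence
\[
b\leq y_0<z_0<y_1<z_1<\cdots
\]
cofinal in $a_i$, with $y_n\in Y$ and $z_n\in Z\setminus Y$. Put $I_n=[y_n,z_n)$. By \eqref{jump} and $\SP$ in $N$, there is a set $\mathcal G_n$ of size at most $h(z_n^-)$ that is cofinal in $N\cap\prod_{a\in I_n}g(a)$. For $u\in\mathcal G_n$, define in $V$
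\[
m_n(u)=\min\{F_\gamma(z_n):\gamma\in Y\cap\beta,\ u\leq F_\gamma\rest I_n\},
\]
provided this set is nonempty. Let $x_n$ be the supremum of those $m_n(u)$ that are less than $g(z_n)$. Since $|\mathcal G_n|<\cof(g(z_n))$, we have $x_n<g(z_n)$.

As $g$ is exact in $V$, there is $\gamma\in Y\cap\beta$ such that $x_n<F_\gamma(z_n)$ for large $n$. Since $F_\gamma<^*g$, for large $n$ we can pick $u_n\in\mathcal G_n$ with $F_\gamma\rest I_n\leq u_n$. The intervals $I_n$ are disjoint, so a second use of exactness gives $\gamma'\in Y\cap\beta$ with $u_n\leq F_{\gamma'}\rest I_n$ for large $n$.

Fix a sufficiently large $n$. Then $m_n(u_n)\leq F_{\gamma'}(z_n)<g(z_n)$, and so
\[
m_n(u_n)\leq x_n<F_\gamma(z_n).
\]
Let $\gamma''\in Y\cap\beta$ attain the minimum in the definition of $m_n(u_n)$. Then $F_\gamma\leq u_n\leq F_{\gamma''}$ on $I_n$, whereas $F_{\gamma''}(z_n)<F_\gamma(z_n)$. So $z_n$ is the least $a\geq y_n$ such that $F_{\gamma''}(a)<F_\gamma(a)$. All the parameters in this definition belong to $Y$. Therefore $z_n\in Y$, a contradiction.
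\end{proof}

By the claim, some final segment $Z'\in N$ of $Z$ has size $\lambda^+$ and is contained in $Y\cap j(i)$. Take an injection $p:i\to\lambda^+$ in $M$. Then $j(p)[Z']$ belongs to $N$ and is a subset of $Y\cap j(\lambda^+)$ of size $\lambda^+$. This contradicts Lemma \ref{nosubset}.
\end{proof}

\end{document}
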